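\documentclass{amsart}
\usepackage{bm}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\normalfont\scshape Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks[4]
\begin{document}

\title{Efficient Volatility Estimation under One-Sided Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A process $X_t=\int_0^t\sigma\,dB$ is observed at $n$ equidistant times with additive nonnegative noise. The lower tail of the noise is of generalized Pareto type, $P(W\le u)\sim\eta u^\alpha$ with $0<\alpha<2$. The case $\alpha=1$ is a model for quotes in a limit order book. There the optimal rate $n^{-1/3}$ for estimating the integrated volatility is known, but the question of efficiency has remained open.

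We prove local asymptotic normality (LAN) in the function $\sigma$, at the rate $n^{-1/(2+\alpha)}$. The Fisher information is that of a limiting point process of exceedances, and it depends on the noise only through $\alpha$ and $\eta$. This yields a lower bound for the asymptotic variance. For a known noise distribution we construct an estimator that attains the bound at every $\sigma$ which is H\"older continuous of some order greater than $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Prices recorded at high frequency differ from the underlying efficient price by small errors, so that the volatility has to be recovered from noisy data. For Gaussian errors this problem is well understood. One averages locally, and both the best rate and the best asymptotic variance are known.

Ask quotes in a limit order book call for a different model, since they lie above the efficient price. The price is then the lower boundary of a cloud of points, and the information about it is carried by the lowest observations. Estimating the volatility thus becomes a problem of extreme value statistics. This paper determines how accurately it can be solved.

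\subsection{Previous work}

We write processes in bold font. Let $\bm B$ be a Brownian motion, and let $W_1,W_2,\dots$ be independent copies of a random variable (rv) $W$, independent of $\bm B$. We observe
\begin{equation}\label{eqn:model}
Y_i=X_{i/n}+W_i,\quad 1\le i\le n,\qquad X_t=\int_0^t\sigma(v)\,dB_v,
\end{equation}
where $\sigma:[0,1]\to(0,\infty)$ is an unknown continuous function. The target is the \emph{integrated volatility} $V(\sigma):=\int_0^1\sigma^2(t)\,dt$.

If $W$ is $N(0,\tau^2)$-distributed, then parametric submodels are locally asymptotically normal (LAN) at the rate $n^{-1/4}$; see \citet{gj01}. \citet{reiss11} showed that the efficient variance for $V(\sigma)$ is $8\tau\int_0^1\sigma^3(t)\,dt$.

One-sided noise with $P(W\le u)\sim\eta u$ as $u\downarrow0$ was introduced by \citet{bjr16}, together with a Poisson version of the model. They found the optimal rate $n^{-1/3}$ and attained it, for semimartingale prices, by means of blockwise minima. \citet{bib24} proved central limit theorems for spot volatility estimators based on minima over longer blocks. These results do not identify the best asymptotic variance. To our knowledge, neither LAN nor an efficiency bound has been obtained, even for constant $\sigma$ and exponential noise.

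Our approach comes from \citet{af12}, who test for a generalized Pareto process in a model where only the lower tail of a rv $W\ge0$ matters. They pass to the point process of exceedances, prove LAN for it, and derive optimal procedures from the central sequence. For deterministic boundaries, the asymptotic sufficiency of extreme observations was studied by \citet{jr88} and \citet{mr13}.

In \eqref{eqn:model}, however, the threshold has to follow an unobserved Brownian path. The exceedances are dependent, and their likelihood is a Wiener integral. LAN theorems for stationary hidden Markov models, such as that of \citet{br96}, do not apply, because the hidden process is not stationary and the model changes with $n$.

\subsection{Overview of this paper}

We assume throughout that $W>0$ has a density $h$ such that $\sqrt h$ is locally absolutely continuous on $(0,\infty)$ and, for some $\alpha\in(0,2)$ and $\eta>0$,
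\begin{equation}\label{eqn:noise}
\begin{gathered}
h(u)\sim\eta\alpha u^{\alpha-1}\quad\text{and}\quad\frac{uh'(u)}{h(u)}\to\alpha-1\qquad\text{as }u\downarrow0,\\
\int_u^\infty\bigl((\sqrt h)'(v)\bigr)^2\,dv<\infty\qquad\text{for each }u>0.
\end{gathered}
\end{equation}
The first line is a von Mises condition for a generalized Pareto tail. The second says that zero is the only singularity of $h$. The exponential distribution satisfies \eqref{eqn:noise} with $\alpha=1$, and so do the gamma and Weibull distributions with shape $\alpha$.

Theorem~\ref{thm:lan} establishes LAN at the rate $n^{-1/(2+\alpha)}$. Corollary~\ref{cor:bound} and Theorem~\ref{thm:estimator} show that the efficient asymptotic variance for $V(\sigma)$ is
\begin{equation}\label{eqn:variance}
v(\sigma):=\frac{4}{\kappa_\alpha\,\eta^{2/(2+\alpha)}}\int_0^1\sigma(t)^{(8+2\alpha)/(2+\alpha)}\,dt,
\end{equation}
where $\kappa_\alpha\in(0,\infty)$ depends only on $\alpha$. In the order book case this is $4\kappa_1^{-1}\eta^{-2/3}\int_0^1\sigma^{10/3}(t)\,dt$. The constant $\kappa_\alpha$ is the Fisher information per unit of time in a Poisson process above a Brownian path. It is given by the variational formula \eqref{eqn:information}; we have no closed form for it.

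In Section~\ref{sec:blocks} we cut the sample into blocks. These become independent if the value of $\bm X$ at their end points is revealed, and also if each block is observed only up to a vertical shift. We identify the information in the second experiment through the point process of exceedances. The main step, Proposition~\ref{prop:endpoints}, shows that for long blocks the two experiments have almost the same score. Section~\ref{sec:efficiency} deduces LAN for \eqref{eqn:model}, which lies between them, and constructs the estimator.

The estimator uses $h$, although an unknown scale factor can be allowed; see Remark~\ref{rem:scale}. As in \citet{reiss11}, the volatility is deterministic. Leverage effects and a completely unknown $h$ are not treated.

\section{The information in a block of observations}\label{sec:blocks}

Put
\[
N:=\lfloor n^{\alpha/(2+\alpha)}\rfloor,\qquad r:=(N/n)^{1/2},
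\]
so that $r\sim n^{-1/(2+\alpha)}$ and $Nr^\alpha\to1$. We measure time in units of $r^2$ and heights in units of $r$. Each \emph{cell} $(j-1,j]$ then contains $N$ observations. A \emph{block} of $L\in\N$ cells, with the initial value of $\bm X$ subtracted, has the form
\begin{equation}\label{eqn:block}
y_i=x_{i/N}+w_i,\quad1\le i\le LN,\qquad x_t=\int_0^ts(v)\,dB_v.
\end{equation}
We call $s$ the \emph{profile}. It may be any measurable function with values in a fixed compact interval $K\subset(0,\infty)$. Constants $C$ do not depend on $n$ or $s$, and $n$ is always taken large. Our two experiments are given by
\[
\F^-:=\sigma(y_i-y_1:\,i\le LN)\ \subset\ \F^+:=\sigma(y_1,\dots,y_{LN},x_L),
\]
and their distributions are denoted by $P_s^-$ and $P_s^+$. The Hellinger distance $d_H$ is the $L^2$-distance between root densities.

The rv $w_i=W_i/r$ has the density $\nu_n/N$, where $\nu_n(y):=Nrh(ry)$. Put $\nu(y):=\eta\alpha y^{\alpha-1}1_{(0,\infty)}(y)$, $\rho_n:=\sqrt{\nu_n}$ and $\rho:=\sqrt\nu$. Condition \eqref{eqn:noise} gives
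\begin{equation*}\tag{Fact 1}\label{f1}
\nu_n/\nu\to1\text{ uniformly on each }(0,c],\qquad\int_0^y\nu_n\le Cy^\alpha,\quad y>0.
\end{equation*}
It also shows that $\rho_n'\to\rho'$ locally uniformly on $(0,\infty)$, and that $((\sqrt h)'(u))^2=O(u^{\alpha-3})$ near zero. Since $\int_c^\infty(\rho_n')^2=Nr^2\int_{rc}^\infty((\sqrt h)')^2$, we obtain
\begin{equation*}\tag{Fact 2}\label{f2}
\int_c^\infty(\rho_n')^2\le C(c^{\alpha-2}+r^{2-\alpha}),\quad c\ge1,\qquad\rho_n'\to\rho'\text{ in }L^2(1,\infty).
\end{equation*}
Finally, the Cauchy--Schwarz inequality yields
\begin{equation*}\tag{Fact 3}\label{f3}
\int_c^\infty(\rho_n(y-v)-\rho_n(y))^2\,dy\le v^2\int_{c-\abs v}^\infty(\rho_n')^2,\qquad c>\abs v.
\end{equation*}

\subsection{The point process of exceedances}

As we deal with a lower tail, an \emph{exceedance} is an observation below a threshold $c$. For $f\in C[0,L]$ let $\Pi(f)$ be a Poisson process on $(0,L]\times\R$ with intensity $\nu(y-f(t))$.

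The following Markov kernel $\mathcal K_{n,c}$, which does not involve $f$, turns $\Pi(f)$ into a vector in $\R^{LN}$. If the slot $((i-1)/N,i/N]$ contains exactly one point of height at most $c$, the $i$-th coordinate is this height. The other coordinates are drawn independently from the distribution of $w_1$ given $w_1>c$.

\begin{lemma}\label{lem:exceedances}
Let $f_n\to f$ in $C[0,L]$, let $c\ge2\norm f_\infty+2$, and put $y_i:=f_n(i/N)+w_i$. Then the point process of exceedances $\sum_{i:\,y_i\le c}\eps_{(i/N,y_i)}$ converges in distribution to the restriction of $\Pi(f)$ to $(0,L]\times(-\infty,c]$. Moreover,
\[
\limsup_{n\to\infty}\norm{\mathcal K_{n,c}\mathcal L(\Pi(f))-\mathcal L(y_1,\dots,y_{LN})}_{TV}\le C\norm f_\infty c^{\alpha/2-1}.
\]
\end{lemma}

\begin{proof}
Move each exceedance to a uniformly distributed time in its slot. The result is a sum of $LN$ independent processes, each having one point with probability $O(1/N)$ and no point otherwise. It is therefore within $O(1/N)$, in total variation, of the Poisson process with the same intensity $\nu_n(y-f_n(\lceil tN\rceil/N))$. By \ref{f1} and the continuity of translations in $L^1$, this intensity converges to $\nu(y-f(t))$ in $L^1((0,L]\times(-\infty,c])$. Hence the moved process converges in total variation. This proves the first assertion, and it shows that $\mathcal K_{n,c}$ reproduces the exceedances with an error $o(1)$.

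Given the exceedances, the remaining $y_i$ are independent, with densities proportional to $\nu_n(y-f_n(i/N))$ on $(c,\infty)$. We have $\int_c^\infty\nu_n=N-O(1)$. By \ref{f2} and \ref{f3}, the squared Hellinger distance between such a density and the one used by $\mathcal K_{n,c}$ is at most $CN^{-1}\norm{f_n}_\infty^2(c^{\alpha-2}+r^{2-\alpha})$. Summation over $i$ completes the proof.
\end{proof}

For a constant $s>0$, let $\Pi_s$ be the point process which, given $\bm B$, is distributed as $\Pi(s\bm B)$. We measure its information by smooth statistics that are invariant under vertical shifts.

\begin{definition}
Let $J$ be a bounded interval of positive length and let $\beta>0$. The \emph{soft minimum} of a configuration of points $(t_i,y_i)$ is $\underline y:=-\beta^{-1}\log\sum_{t_i\in J}e^{-\beta y_i}$. A \emph{test function} is a map
\[
\phi=F\Bigl(\sum_{t_i\in J}\psi(t_i,y_i-\underline y)\Bigr),
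\]
where $\psi\in C_c^\infty(\R^2,\R^d)$ for some $d$ and $F$ is a polynomial. For real $L>0$ we denote by $\T_L$ the linear span of all test functions with $J\subset(0,L]$.
\end{definition}

We write $\phi(y)$ for the value of $\phi$ at the configuration $(i/N,y_i)_{i\le LN}$, and we put $\mu_n(s):=E_s\phi(y)$ and $\mu(s):=E\phi(\Pi_s)$.

\begin{lemma}\label{lem:test}
Each $\phi\in\T_L$ is bounded, and $\abs{\mu_n(s)-\mu_n(\tilde s)}\le C\norm{s-\tilde s}_\infty$ for all profiles $s,\tilde s$. Suppose that the profiles $s_n$ converge uniformly to a constant $s$. Then $\phi(y)\to_D\phi(\Pi_s)$ under $s_n$. The functions $\vartheta\mapsto\mu_n(e^\vartheta s_n)$ have locally bounded second derivatives, uniformly in $n$, and they converge to $\mu(e^\vartheta s)$ locally uniformly, together with their first derivatives.
\end{lemma}

\begin{proof}
The weights $e^{-\beta(y_i-\underline y)}$ add up to one. Hence at most $e^{\beta c}$ points satisfy $y_i-\underline y\le c$, and only a bounded number of terms $\psi(t_i,y_i-\underline y)$ are nonzero. In a direction $(d_i)$ with $\sup_i\abs{d_i}\le1$, the first two derivatives of $\underline y$ with respect to the heights are bounded by $1$ and $\beta$. So $\phi$ and its first two derivatives in such directions are bounded, uniformly over all configurations. With Doob's inequality, this gives the Lipschitz bound and the bound on the second derivatives.

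By \ref{f1}, the expectation of $\sum_{i:\,w_i>c}e^{-\beta w_i}$ tends to zero as $c\to\infty$, uniformly in $n$. High points thus contribute negligibly to the soft minimum. Since $\bm x\to s\bm B$ uniformly in probability, the convergence in distribution follows from Lemma~\ref{lem:exceedances} by conditioning on $\bm B$. It gives pointwise convergence of the means, and the bound on the second derivatives gives the rest.
\end{proof}

In the manner of \citet[Section 4.4]{huber81}, we define the Fisher information about $\log s$ by
\begin{equation}\label{eqn:information}
I(L,s):=\sup_{\phi\in\T_L}\bigl\{2s\mu'(s)-\Var\phi(\Pi_s)\bigr\},\qquad\I(s):=\sup_{L>0}\frac{I(L,s)}L.
\end{equation}
Let $\kappa_\alpha$ be the value of $\I(s)$ for $s=\eta=1$.

Test functions on disjoint intervals are independent, because they are shift invariant. Therefore $I(L,s)$ is nonnegative and superadditive in $L$, and $I(L,s)/L\to\I(s)$ as $L\to\infty$. With $\lambda:=(\eta s^\alpha)^{2/(2+\alpha)}$, the map $(t,y)\mapsto(\lambda t,\lambda^{1/2}y/s)$ leads to the case $s=\eta=1$ and takes $\T_L$ onto $\T_{\lambda L}$. Consequently,
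\begin{equation}\label{eqn:scaling}
\I(s)=\kappa_\alpha(\eta s^\alpha)^{2/(2+\alpha)}.
\end{equation}
Once $\kappa_\alpha$ is known to be finite, the same scaling shows that $I(L,s)/L$ converges uniformly in $s\in K$.

\subsection{The score of a block}

Revealing the whole path $\bm x$ would give infinite information about $s$. We reveal it only at a few times, by splitting the noise into a regular and a singular part. This splitting is adapted from the lower bound of \citet{bjr16}. The last step of the next proof is a uniform version of the preservation of differentiability under loss of information; see \citet{ly88}.

\begin{lemma}\label{lem:score}
Under the profile $s$ there are centered rv $S_1,\dots,S_L$ with the following properties.
\begin{enumerate}
\item[(i)] $S_j$ is a function of the increments of $\bm x$ and of the noise in cell $j$. This function depends only on $n$ and on the restriction of $s$ to that cell. The rv $S_j^2$ are uniformly integrable over all $n,s,j,L$.
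\item[(ii)] Put $S:=\sum_{j\le L}S_j$ and $S^\pm:=E(S\mid\F^\pm)$. For fixed $L$ we have, uniformly in $n$ and $s$,
\[
\int\Bigl(\sqrt{dP^\pm_{e^\vartheta s}}-\bigl(1+\tfrac\vartheta2S^\pm\bigr)\sqrt{dP_s^\pm}\Bigr)^2=o(\vartheta^2)\qquad\text{as }\vartheta\to0.
\]
\end{enumerate}
Furthermore, $d_H(P_s^+,P^+_{\tilde s})\le C\norm{s-\tilde s}_\infty$ for fixed $L$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Given the noise, mark each index $i$ independently as \emph{regular} with probability $\chi^2(w_i)$, and as \emph{singular} otherwise. By \ref{f1}, an index is singular with probability $\pi_n=O(1/N)$. The noise at a regular index has the root density $q_n:=\chi\rho_n/\sqrt{N(1-\pi_n)}$.

By \ref{f1} and \ref{f2}, the sequence $(\chi\rho_n)'$ converges in $L^2(\R)$, so that translations are equicontinuous on it. Hence
\begin{equation}\label{eqn:shift}
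N\norm{q_n(\cdot-v)-q_n}_2^2\le Cv^2,\qquad N\norm{q_n(\cdot-v)-q_n+vq_n'}_2^2\le v^2\omega(v),
\end{equation}
where $\omega$ is bounded, does not depend on $n$, and tends to zero as $v\to0$.

Call the integers and the singular times $i/N$ \emph{pins}. Given the marks, we generate $\bm x$ by first drawing its values at the pins. Between consecutive pins $t_0<t_1$ we then set $x_t=\bar x_t+b_t$, where
\begin{gather*}
\bar x_t:=x_{t_0}+\lambda_s(t)(x_{t_1}-x_{t_0}),\qquad\lambda_s(t):=\int_{t_0}^ts^2\Big/\int_{t_0}^{t_1}s^2,\\
b_t:=\int_{t_0}^ts\,dB'-\lambda_s(t)\int_{t_0}^{t_1}s\,dB',
\end{gather*}
and $\bm B'$ is an independent Brownian motion. Let $A$ consist of the marks, the singular $w_i$ and $\bm B'$. Its distribution does not depend on $s$. In the \emph{complete experiment} we observe $A$, the values of $\bm x$ at the pins, and the regular $y_i$. These data determine $(y,x_L)$ without knowledge of $s$.

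Replace $s$ by $\tilde s$ and put $d:=\norm{s-\tilde s}_\infty$. The variance of each increment between pins changes by a factor $1+O(d)$, and the expected number of pins is bounded. For fixed $A$ and fixed values at the pins, each $x_t$ changes by a rv with second moment $O(d^2)$. The first bound in \eqref{eqn:shift} now shows that the complete distributions have Hellinger distance $O(d)$. This proves the last assertion.

Next replace $s$ by $e^\vartheta s$, which leaves $\lambda_s$ unchanged. Let $\xi_l$ be the increments between consecutive pins, divided by their standard deviations under $s$. Given $A$, the complete experiment consists of the independent observations
\[
\xi_l\sim N(0,e^{2\vartheta}),\qquad y_i-\bar x_{i/N}=e^\vartheta b_{i/N}+w_i\quad(i\text{ regular}).
\]
Its score at $\vartheta=0$ is
\[
\tilde S:=\sum_l(\xi_l^2-1)-2\sum_{i\text{ regular}}b_{i/N}\frac{q_n'(w_i)}{q_n(w_i)}.
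\]

To bound the remainder, denote the root densities of these observations by $f_{l,\vartheta}$, and put $f_l:=f_{l,0}$ and $D:=\sum_l\norm{f_{l,\vartheta}-f_l}_2^2$. Write $f_{l,\vartheta}=a_lf_l+v_l$ with $v_l\perp f_l$, so that $a_l=1-\norm{f_{l,\vartheta}-f_l}_2^2/2$. Multiplying out gives an orthogonal expansion of the product, from which
\[
\Bigl\Vert\bigotimes_lf_{l,\vartheta}-\bigotimes_lf_l-\sum_lv_l\otimes\bigotimes_{k\ne l}f_k\Bigr\Vert_2^2\le\frac{D^2+D^3}4+e^D-1-D\le CD^2
\]
if $D\le1$. For $D>1$ the bound $CD^2$ is trivial. The derivative $\dot f_l$ at $\vartheta=0$ is orthogonal to $f_l$, whence $\Vert v_l-\vartheta\dot f_l\Vert_2\le\Vert f_{l,\vartheta}-f_l-\vartheta\dot f_l\Vert_2$.

Let $G$ be the number of pins plus $N^{-1}\sum_ib_{i/N}^2$. Then $D\le C\vartheta^2G$. By \eqref{eqn:shift}, the analogue of the integral in (ii) for the complete experiment is at most
\[
C\vartheta^4E(G^2)+C\vartheta^2N^{-1}\sum_iE\Bigl(b_{i/N}^2\,\omega\bigl((e^\vartheta-1)b_{i/N}\bigr)\Bigr).
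\]
Given the marks, the $b_{i/N}$ are centered normal rv with bounded variances. So this expression is $o(\vartheta^2)$, uniformly in $n$ and $s$.

Root densities are nonnegative, and therefore the negative part of $1+\vartheta\tilde S/2$ has second moment $o(\vartheta^2)$. Using both signs of $\vartheta$ we find $E(\tilde S^2;\,|\tilde S|>4/\abs\vartheta)=o(1)$, i.e., the $\tilde S^2$ are uniformly integrable. The score is a sum of independent contributions $\tilde S_j$ of the cells, and each of them is the score of a block with one cell. Thus $S_j:=E(\tilde S_j\mid\bm x,y)$ satisfies (i).

Finally, let $\tilde S^{(\vartheta)}$ be $\tilde S$ truncated at $\pm\abs\vartheta^{-1/4}$ and then centered. It converges to $\tilde S$ in $L^2$, uniformly in $n$ and $s$. Hence the complete distribution under $e^\vartheta s$ is within Hellinger distance $o(\vartheta)$ of the one with density $1+\vartheta\tilde S^{(\vartheta)}$ relative to $s$. Restriction to $\F^\pm$ does not increase the distance, and it turns this density into $1+\vartheta E(\tilde S^{(\vartheta)}\mid\F^\pm)$. Expanding the square root gives (ii).
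\end{proof}

We can now compare the information in a block with that in the limiting point process.

\begin{proposition}\label{prop:information}
We have $0<\kappa_\alpha<\infty$, and for constants $s\ne\tilde s$ there is a test function with $\mu(s)\ne\mu(\tilde s)$. If the profiles $s_n$ converge uniformly to a constant $s$, then
\[
I(L,s)\le\liminf_{n\to\infty}E_{s_n}\bigl((S^-)^2\bigr)\le\limsup_{n\to\infty}E_{s_n}\bigl((S^-)^2\bigr)\le L\,\I(s).
\]
\end{proposition}

\begin{proof}
For $\phi\in\T_L$ we have $E((S^-)^2)\ge2E(\phi(y)S^-)-\Var\phi(y)$. By Lemma~\ref{lem:score}, $E(\phi(y)S^-)$ is the derivative of $\mu_n(e^\vartheta s_n)$ at zero. The first inequality thus follows from Lemma~\ref{lem:test}. Since $E((S^-)^2)\le\sum_jE(S_j^2)\le CL$ with $C$ independent of $L$, it implies $\kappa_\alpha<\infty$.

The test functions with $J=(0,L]$ and $\beta=1$ form an algebra of bounded functions. It contains the constants and generates the $\sigma$-field of the configuration up to vertical shifts. Hence it is dense in $L^2$ of every finite measure on this $\sigma$-field.

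Consider the lowest height of $\Pi_s$ over $(0,L/2]$ minus the lowest height over $(0,L]$. Brownian rescaling to the unit interval multiplies the intensity by $L^{1+\alpha/2}$. After division by $L^{1/2}$, the difference therefore converges in distribution to $s(\min_{[0,1/2]}\bm B-\min_{[0,1]}\bm B)$ as $L\to\infty$. For large $L$ its distributions under $s$ and $\tilde s$ differ, and so some test function has $\mu(s)\ne\mu(\tilde s)$. Then $\mu'$ does not vanish identically, and \eqref{eqn:information} and \eqref{eqn:scaling} yield $\kappa_\alpha>0$.

It remains to prove the last inequality. Fix $\vartheta>0$. Integration of \eqref{eqn:information} gives
\begin{equation}\label{eqn:integrated}
2E\phi(\Pi_{e^\vartheta s})-2E\phi(\Pi_s)-\int_0^\vartheta E\phi^2(\Pi_{e^us})\,du\le L\int_0^\vartheta\I(e^us)\,du
\end{equation}
for $\phi\in\T_L$. By density, it holds for all bounded measurable shift invariant $\phi$.

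Define a shift invariant kernel $\mathcal K$ as follows. Shift the configuration by $U-\underline y$, where $U$ is independent and uniform on $[-M,M]$. Then apply $\mathcal K_{n,c}$ and keep only the differences of the coordinates. Shifting by $U$ alone would change the distribution of the output by at most $E\min(1,|\underline y|/M)$ in total variation. Apply Lemma~\ref{lem:exceedances}, conditionally on $\bm B$ and $U$, to $f=e^us\bm B+U$. By bounded convergence we obtain, for each $u$,
\[
\lim_{M\to\infty}\limsup_{c\to\infty}\limsup_{n\to\infty}\norm{\mathcal K\mathcal L(\Pi_{e^us})-P^-_{e^us_n}}_{TV}=0.
\]

Let $\zeta_n$ be $S^-$ truncated at a fixed level. Insert $\phi=\mathcal K\zeta_n$ into \eqref{eqn:integrated} and use $(\mathcal K\zeta_n)^2\le\mathcal K\zeta_n^2$. The preceding limit gives
\[
\limsup_{n\to\infty}\Bigl(2E_{e^\vartheta s_n}\zeta_n-2E_{s_n}\zeta_n-\int_0^\vartheta E_{e^us_n}\zeta_n^2\,du\Bigr)\le L\int_0^\vartheta\I(e^us)\,du.
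\]
By Lemma~\ref{lem:score}, the bracket equals $\vartheta E_{s_n}(2\zeta_nS^--\zeta_n^2)+o(\vartheta)$, uniformly in $n$. Divide by $\vartheta$ and let $\vartheta\downarrow0$. Then remove the truncation by uniform integrability.
\end{proof}

\subsection{Removing the end points}

We show next that $S^+-S^-$ is small for long blocks. To this end we draw two paths from the conditional distribution given $\F^-$ and exchange them between two times at which they meet. Exchanges of this kind are used to prove uniqueness of Gibbs measures; see \citet{vdb93} and \citet{shef05}.

Put $z_i:=y_i-y_1$ and $\bm u:=\bm x-y_1$, so that $\F^-=\sigma(z)$ and $\F^+=\sigma(z,u_0,u_L)$. Let $\mathbb W$ be the $\sigma$-finite distribution of $a+\int_0^\cdot s\,dB$, where $a$ is distributed according to Lebesgue measure. The substitution $a=-y_1$ in the joint distribution of $(\bm x,y)$ shows that the conditional distribution of $\bm u$ given $z$ is proportional to
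\begin{equation}\label{eqn:posterior}
\prod_{i\le LN}\nu_n(z_i-u_{i/N})\,\mathbb W(d\bm u).
\end{equation}
Let $\bm u'$ be a conditionally independent copy of $\bm u$, given $z$.

\begin{lemma}\label{lem:meeting}
We have
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\,\sup P\bigl(u_t\ne u_t'\text{ for all }t\in[k,k+\ell]\bigr)=0,
\]
the supremum being taken over all $L$, $s$ and integers $0\le k\le L-\ell$.
\end{lemma}

\begin{proof}
Let $d_j$ be $u_{j-1/2}$ minus the smallest $z_i$ in cell $j$. Its modulus is at most the oscillation of $\bm x$ in this cell plus the smallest $w_i$ in it. Given $\eps>0$, \ref{f1} therefore provides $M$ with $P(\abs{d_j}>M)\le\eps$ for large $n$. Put
\[
p_j:=P(d_j<-M\mid z,u_0,u_1,\dots,u_L).
\]
Markov's inequality gives $P(p_j>1/2)\le2\eps$. We need a lower bound for $p_j$ as well.

Let $f$ be the symmetric tent function on cell $j$ with height $2M+1$, and let $\tilde P$ be the distribution of $(\bm x-f,y)$. Under $\tilde P$ the path is shifted by $-f$ and the noise is $w_i+f(i/N)$. We claim that $\tilde P$ is contiguous to the distribution of $(\bm x,y)$ as $n\to\infty$, along every sequence of $L,s,j$.

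The Cameron--Martin density of the path has a bounded second moment. For the noise we use the criterion of \citet{ovz79}. It states that $\bigotimes_iQ_{ni}$ is contiguous to $\bigotimes_iP_{ni}$ if $\sum_id_H^2(P_{ni},Q_{ni})$ is bounded and $\sum_iQ_{ni}(dQ_{ni}\ge c_n\,dP_{ni})\to0$ whenever $c_n\to\infty$. Only $N$ coordinates are shifted. So it suffices to show that, uniformly for $0\le v\le2M+1$,
\begin{gather*}
\int(\rho_n(y-v)-\rho_n(y))^2\,dy=O(1),\\
\int\nu_n(y-v)\,1\{\nu_n(y-v)\ge c_n\nu_n(y)\}\,dy=o(1).
\end{gather*}
The first bound follows from Facts 1--3 by splitting at $2M+2$. The second integrand is at most $4(\rho_n(y-v)-\rho_n(y))^2$ once $c_n\ge4$, so the part $y>c$ is small for large $c$. For the part $v<y\le c$ we use \ref{f1}. If $\alpha\ge1$, then $\nu$ is nondecreasing and the indicator eventually vanishes. If $\alpha<1$, the indicator forces $\nu(y-v)\ge c_n\nu(c)/4$, hence $y-v=o(1)$, and the integral tends to zero. This proves the claim.

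Passing from $(\bm x,y)$ to $(\bm x-f,y)$ leaves $p_j$ unchanged and lowers $d_j$ by $2M+1$. Hence, for $\delta>0$,
\[
P(p_j<\delta,\,d_j\le M)\le\tilde P(p_j<\delta,\,d_j<-M).
\]
Under $P$ the event on the right has probability $E(p_j;\,p_j<\delta)\le\delta$. By contiguity there is $\delta>0$ such that its $\tilde P$-probability is at most $\eps$ for large $n$, uniformly in $L,s,j$. Thus $P(p_j<\delta)\le2\eps$.

Define $d_j'$ and $p_j'$ from $\bm u'$, and call cell $j$ \emph{good} if $p_j,p_j'\in[\delta,1/2]$. This has probability at least $1-8\eps$. Condition on $z$ and on both paths at the integers. By \eqref{eqn:posterior}, the $2L$ pieces of the two paths are then independent. If $u_{j-1}\ge u'_{j-1}$, the event $\{d_j<-M\le d_j'\}$ forces the paths to meet in cell $j$ or at its left end, and the other case is symmetric. In a good cell this event has conditional probability at least $\delta/2$.

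By Markov's inequality, at least half of the $\ell$ cells are good with probability at least $1-16\eps$. The probability in the lemma is thus at most $16\eps+(1-\delta/2)^{\ell/2}$.
\end{proof}

\begin{proposition}\label{prop:endpoints}
We have
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\,\sup_s\frac1LE_s\bigl((S^+-S^-)^2\bigr)=0.
\]
\end{proposition}

\begin{proof}
Since $w_i=z_i-u_{i/N}$, the rv $S_j$ is a function of $z$ and of $\bm u$ on $[j-1,j]$. Let $L>2\ell$ and put $R:=\sum_{\ell<j\le L-\ell}S_j$. A prime indicates that a quantity is computed from $\bm u'$. With $\mathcal G:=\sigma(z,u_0,u_L,u_0',u_L')$, conditional independence gives
\begin{equation}\label{eqn:replica}
E(S-S'\mid\mathcal G)=S^+-(S^+)',\qquad\norm{S^+-(S^+)'}_2^2=2\norm{S^+-S^-}_2^2.
\end{equation}

Let $\tau_1$ be the first meeting time of the paths, and let $\tau_2$ be the first one in $[L-\ell,L]$, where $\inf\emptyset=\infty$. Exchange the paths after $\tau_1$, and exchange them again after $\tau_2$. By the strong Markov property, each exchange preserves $\mathbb W\otimes\mathbb W$. It also preserves
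\[
\prod_i\nu_n(z_i-u_{i/N})\,\nu_n(z_i-u'_{i/N}).
\]
By \eqref{eqn:posterior}, the distribution of $(z,\bm u,\bm u')$ is therefore invariant.

The event $\Omega:=\{\tau_1\le\ell,\ \tau_2\le L\}$ is invariant, too. On $\Omega$ the double exchange fixes all four end points and interchanges $R$ and $R'$. Hence $E((R-R')1_\Omega\mid\mathcal G)=0$, and \eqref{eqn:replica} yields
\[
\sqrt2\norm{S^+-S^-}_2\le2\norm{S-R}_2+2\norm{R1_{\Omega^c}}_2.
\]
The first term on the right is at most $C\ell^{1/2}$, with $C$ independent of $L$.

For the second term, use Lemma~\ref{lem:score}(i) to split each $S_j$ into a centered rv bounded by a constant $C_\eps$ and a centered remainder with variance at most $\eps^2$. The cells are independent, so the sum of the bounded parts has fourth moment $O(L^2)$. By H\"older's inequality,
\[
\norm{R1_{\Omega^c}}_2\le L^{1/2}\bigl(\eps+C_\eps'P(\Omega^c)^{1/4}\bigr).
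\]
Now let $n\to\infty$, $L\to\infty$, $\ell\to\infty$ and $\eps\downarrow0$, in this order, and apply Lemma~\ref{lem:meeting}.
\end{proof}

\section{Efficiency in the full model}\label{sec:efficiency}

We return to \eqref{eqn:model} and denote the distribution of $Y=(Y_1,\dots,Y_n)$ by $P_{n,\sigma}$.

\subsection{Local asymptotic normality}

For $g\in C[0,1]$ we consider the alternatives $\sigma e^{rg}$. Let $S_j$ be the score of the $j$-th cell of the sample under $\sigma$, as given by Lemma~\ref{lem:score}, and put
\[
Z_n(g):=r\sum_{j\le r^{-2}}g(jr^2)\,E_\sigma(S_j\mid Y),\qquad\norm g_\sigma^2:=\int_0^1g^2(t)\,\I(\sigma(t))\,dt,
\]
with $\I$ as in \eqref{eqn:scaling}. Note that $Z_n(g)$ is linear in $g$.

\begin{theorem}\label{thm:lan}
Assume \eqref{eqn:noise}. For every continuous $\sigma>0$ and every $g\in C[0,1]$ we have, under $P_{n,\sigma}$,
\[
\log\frac{dP_{n,\sigma e^{rg}}}{dP_{n,\sigma}}=Z_n(g)-\frac12\norm g_\sigma^2+o_P(1),\qquad Z_n(g)\to_DN\bigl(0,\norm g_\sigma^2\bigr).
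\]
\end{theorem}

\begin{proof}
Fix $L$ and cover the sample by consecutive blocks of $L$ cells. Complete the last block by additional observations, extending $\sigma$ and $g$ as constants beyond $1$. Let $S^\pm_{[k]}$ be the scores of block $k$, let $g_k$ be the value of $g$ at its left end, and put
\[
Z_{n,L}^\pm:=r\sum_kg_kS_{[k]}^\pm.
\]

The experiment in which $\F^+$ is observed for every block is a product experiment. Denote its factors under $\sigma$ and $\sigma e^{rg}$ by $P_k$ and $Q_k$, and its likelihood ratio by $\Lambda_{n,L}$. There are $O(r^{-2})$ blocks, and on block $k$ we have $\sigma e^{rg}=\sigma e^{rg_k}+o(r)$, uniformly in $k$. Lemma~\ref{lem:score} therefore gives
\[
\sum_k\int\Bigl(\sqrt{dQ_k}-\bigl(1+\tfrac12rg_kS^+_{[k]}\bigr)\sqrt{dP_k}\Bigr)^2\to0.
\]
The summands of $Z_{n,L}^+$ are independent and centered, their variances have a bounded sum, and they satisfy Lindeberg's condition. These are the hypotheses of Le Cam's expansion for product measures; see \citet[Section 74]{str85}. It yields
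\begin{equation}\label{eqn:lanplus}
\log\Lambda_{n,L}=Z^+_{n,L}-\tfrac12\Var Z^+_{n,L}+o_P(1).
\end{equation}
Moreover, the L\'evy distance between $\mathcal L(Z_{n,L}^+)$ and $N(0,\Var Z^+_{n,L})$ tends to zero.

The $\sigma$-field generated by $Y$ contains $\F^-$ for every block but the last, and it is contained in the $\sigma$-field generated by all the $\F^+$. Up to $o(1)$ in $L^2$, the rv $Z_{n,L}^-$, $Z_n(g)$ and $Z_{n,L}^+$ are thus the projections of $r\sum_jg(jr^2)S_j$ onto three nested subspaces. Hence
\[
\norm{Z_{n,L}^+-Z_n(g)}_2\le\norm{Z_{n,L}^+-Z_{n,L}^-}_2+o(1).
\]
By independence of the blocks and Proposition~\ref{prop:endpoints}, the right-hand side vanishes as $n\to\infty$ and then $L\to\infty$.

For each $t$, the profile of the block containing $t$ converges uniformly to $\sigma(t)$. By Proposition~\ref{prop:information} and Fatou's lemma, all limit points of $\Var Z^-_{n,L}$ lie between $L^{-1}\int_0^1g^2(t)I(L,\sigma(t))\,dt$ and $\norm g_\sigma^2$. The lower bound tends to the upper one as $L\to\infty$.

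Let now $L=L_n\to\infty$ sufficiently slowly, and write $\Lambda_n:=\Lambda_{n,L_n}$. We obtain the asserted limit of $Z_n(g)$ and, from \eqref{eqn:lanplus},
\[
\Lambda_n=\Gamma_n+o_P(1),\qquad\Gamma_n:=\exp\bigl(Z_n(g)-\norm g_\sigma^2/2\bigr).
\]
The limit distribution of $\Lambda_n$ has mean one, and $E\Lambda_n\le1$. So the $\Lambda_n$ are uniformly integrable, and the mass of the singular part tends to zero. The likelihood ratio of $Y$ is consequently $E(\Lambda_n\mid Y)+o_P(1)$. For each $M>0$,
\[
E\abs{\Lambda_n-\min(\Gamma_n,M)}\le E(\Lambda_n-M)_++o(1).
\]
As $\Gamma_n$ is a tight sequence of functions of $Y$, it follows that $E(\Lambda_n\mid Y)=\Gamma_n+o_P(1)$. Since $\log\Gamma_n$ is tight, we may take logarithms.
\end{proof}

An estimator sequence $T_n$ is \emph{regular} at $\sigma$ if $r^{-1}(T_n-V(\sigma e^{rg}))$ has, under $\sigma e^{rg}$, the same limit distribution for all Lipschitz functions $g$.

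\begin{corollary}\label{cor:bound}
The limit distribution of a regular estimator sequence is the convolution of $N(0,v(\sigma))$ with a probability measure, where $v(\sigma)$ is given by \eqref{eqn:variance}. Every estimator sequence satisfies
\[
\sup_G\liminf_{n\to\infty}\max_{g\in G}\,n^{2/(2+\alpha)}E_{\sigma e^{rg}}\Bigl(\bigl(T_n-V(\sigma e^{rg})\bigr)^2\Bigr)\ge v(\sigma),
\]
where $G$ runs through the finite sets of Lipschitz functions.
\end{corollary}

\begin{proof}
We have $r^{-1}(V(\sigma e^{rg})-V(\sigma))\to2\int_0^1\sigma^2g$. With respect to $\norm\cdot_\sigma$, this linear functional of $g$ has the squared norm $4\int_0^1\sigma^4/\I(\sigma)=v(\sigma)$. By Theorem~\ref{thm:lan}, the two assertions are the convolution theorem and the local asymptotic minimax theorem; see \citet[Theorems 3.11.2 and 3.11.5]{vw96}.
\end{proof}

If $\sigma$ is constant, then constant $g$ are least favorable. In that case $v(\sigma)$ is also the bound in the one-parameter model.

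\subsection{Estimating the integrated volatility}

For an integer $m\ge2$, let $\Sigma_m$ be the set of all $\sigma:[0,1]\to K:=[1/m,m]$ with
\[
\abs{\sigma(t)-\sigma(t')}\le m\abs{t-t'}^{1/2+1/m},\qquad t,t'\in[0,1].
\]
These sets increase with $m$. Their union consists of all positive functions that are H\"older continuous of some order greater than $1/2$. We first fix $m$. The notation $\mu_n$ and $\mu$ is now used for vectors of test functions.

\begin{lemma}\label{lem:moments}
There are $L\in\N$, a vector $\phi\in\T_L^d$, a constant $\delta>0$ and a continuous function $a:K\to\R^d$ such that, for all $s,\tilde s\in K$,
\begin{gather*}
\abs{\mu(s)-\mu(\tilde s)}\ge\delta\abs{s-\tilde s},\qquad s\,a(s)^\top\mu'(s)=1,\\
1\le L\,\I(s)\Var\bigl(a(s)^\top\phi(\Pi_s)\bigr)\le1+1/m.
\end{gather*}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:information}, each $s$ admits a test function with $\mu'(s)\ne0$, and each pair $s\ne\tilde s$ admits one with $\mu(s)\ne\mu(\tilde s)$. By compactness, finitely many of the former give the first inequality near the diagonal of $K^2$, and finitely many of the latter give it elsewhere.

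Choose $L$ so large that $\T_L$ contains these functions and that $I(L,s)>L\I(s)/(1+1/m)$ on $K$. Optimizing over scalar multiples in \eqref{eqn:information} shows that $1/I(L,s)$ is the infimum of $\Var\phi(\Pi_s)/(s\mu'(s))^2$ over all $\phi\in\T_L$ with $\mu'(s)\ne0$. So each point of $K$ has a neighborhood on which, for one such $\phi$, the function $\phi/(s\mu'(s))$ satisfies the upper variance bound. Add finitely many of these $\phi$ to the vector and combine them by a continuous partition of unity. The upper bound is preserved by convexity, and the lower bound follows from $I(L,s)\le L\I(s)$.
\end{proof}

Let $\phi_k$ be the value of $\phi$ on the $k$-th complete block of the rescaled sample $Y_i/r$. By shift invariance, the $\phi_k$ are observable and independent. Put $\ell_n:=\lfloor r^{-1}\log n\rfloor$, and let $\bar\phi_k$ be the average of the $\min(k-1,\ell_n)$ values that precede $\phi_k$. As a pilot estimator we take the smallest minimizer $\tilde\sigma_k$ of $|\bar\phi_k-\mu_n(s)|$ over $s\in K$, with $\tilde\sigma_1:=1$. We then make one scoring step in each block:
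\[
\hat V_{n,m}:=Lr^2\sum_k\tilde\sigma_k^2\Bigl(1+2a_n(\tilde\sigma_k)^\top\bigl(\phi_k-\mu_n(\tilde\sigma_k)\bigr)\Bigr),\qquad a_n(s):=\frac{a(s)}{s\,a(s)^\top\mu_n'(s)}.
\]
Local weighting by a pilot estimator is also how \citet{reiss11} reaches efficiency under Gaussian noise.

\begin{theorem}\label{thm:estimator}
Assume \eqref{eqn:noise}. There is a sequence $m_n\to\infty$, depending only on $h$, such that $\hat V_n:=\hat V_{n,m_n}$ satisfies
\[
\frac{n^{1/(2+\alpha)}\bigl(\hat V_n-V(\sigma)\bigr)}{v(\sigma)^{1/2}}\to_DN(0,1),
\]
with convergence of second moments, uniformly in $\sigma\in\Sigma_m$ for every $m$. In particular, $\hat V_n$ is regular and attains both bounds of Corollary~\ref{cor:bound} at every $\sigma\in\bigcup_m\Sigma_m$.
\end{theorem}

\begin{proof}
Fix $m$. All estimates below are uniform on $\Sigma_m$. Let $\sigma_k$ be the value of $\sigma$ at the left end of block $k$. By Lemma~\ref{lem:test}, $\mu_n\to\mu$ in $C^1(K)$, the $\mu_n''$ are uniformly bounded, and
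\begin{equation}\label{eqn:bias}
E\phi_k=\mu_n(\sigma_k)+O(r^{1+2/m}).
\end{equation}
In particular $a_n\to a$ uniformly, and $\abs{\mu_n(s)-\mu_n(\tilde s)}\ge\delta\abs{s-\tilde s}/2$ for large $n$. The latter implies $\abs{\tilde\sigma_k-\sigma_k}\le C|\bar\phi_k-\mu_n(\sigma_k)|$.

The $\phi_k$ are bounded and independent. A fourth moment bound, \eqref{eqn:bias} and the H\"older condition therefore give
\[
\norm{(\tilde\sigma_k-\sigma_k)^2}_2\le\frac C{\min(k,\ell_n)}+C(\ell_nr^2)^{1+2/m}.
\]
Summing over the $O(r^{-2})$ blocks, we find
\begin{equation}\label{eqn:pilot}
\Bigl\Vert r^2\sum_k(\tilde\sigma_k-\sigma_k)^2\Bigr\Vert_2\le C\Bigl(r^2\log n+\frac r{\log n}+(r\log n)^{1+2/m}\Bigr)=o(r).
\end{equation}

Since $s\,a_n(s)^\top\mu_n'(s)=1$, Taylor expansion yields
\[
\tilde\sigma_k^2\Bigl(1+2a_n(\tilde\sigma_k)^\top\bigl(\mu_n(\sigma_k)-\mu_n(\tilde\sigma_k)\bigr)\Bigr)=\sigma_k^2+O\bigl((\tilde\sigma_k-\sigma_k)^2\bigr).
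\]
We also have $Lr^2\sum_k\sigma_k^2=V(\sigma)+o(r)$. Together with \eqref{eqn:bias} and \eqref{eqn:pilot}, this shows
\[
r^{-1}\bigl(\hat V_{n,m}-V(\sigma)\bigr)=2Lr\sum_k\tilde\sigma_k^2a_n(\tilde\sigma_k)^\top(\phi_k-E\phi_k)+o_{L^2}(1).
\]
The pilot $\tilde\sigma_k$ depends only on earlier blocks, so the summands are martingale differences. By their orthogonality, \eqref{eqn:pilot} and the uniform continuity of $a$, we may replace the random weights:
\begin{equation}\label{eqn:linear}
r^{-1}\bigl(\hat V_{n,m}-V(\sigma)\bigr)=2Lr\sum_k\sigma_k^2a(\sigma_k)^\top(\phi_k-E\phi_k)+o_{L^2}(1).
\end{equation}

The summands are now independent and bounded by $Cr$. By Lemma~\ref{lem:test}, the variance of their sum converges to
\[
4L\int_0^1\sigma^4(t)\Var\Bigl(a(\sigma(t))^\top\phi(\Pi_{\sigma(t)})\Bigr)\,dt.
\]
By Lemma~\ref{lem:moments}, this limit lies between $v(\sigma)$ and $(1+1/m)v(\sigma)$. Lindeberg's theorem thus provides an increasing sequence of integers $n_m$ with the following property. For $n\ge n_m$ and $\sigma\in\Sigma_m$, the standardized error of $\hat V_{n,m}$ is within $2/m$ of $N(0,1)$, both in the Kolmogorov distance and in its second moment. Take $m_n:=\max\{m:\,n_m\le n\}$. Since the sets $\Sigma_m$ increase, the asserted convergence follows.

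Finally, if $\sigma\in\Sigma_m$ and $g$ is Lipschitz, then $\sigma e^{rg}\in\Sigma_{m+1}$ for large $n$, and $v(\sigma e^{rg})\to v(\sigma)$. This gives the last assertion.
\end{proof}

\begin{remark}\label{rem:scale}\upshape
The normal limit persists if $W=\tau W^\circ$, where $\tau>0$ is unknown and $W^\circ$ has a known distribution with a finite fourth moment. This covers exponential noise with an unknown rate.

Indeed, $\hat\tau^2:=\sum_{i<n}(Y_{i+1}-Y_i)^2/(2n\Var W^\circ)$ is $n^{1/2}$-consistent. Round $\hat\tau$ up to a multiple of $n^{-1/2}$ and use $\hat\tau^2\hat V_{n,m}(Y/\hat\tau)$, with $\hat V_{n,m}$ constructed for $W^\circ$. The weights of a soft minimum have entropy at most $\log(LN)$. Multiplying all heights by $1+O(n^{-1/2})$ therefore changes each $\phi_k$ by $O(n^{-1/2}\log n)=o(r)$. Hence \eqref{eqn:linear} holds with the same leading term for every deterministic sequence $\tau_n=\tau+O(n^{-1/2})$ in place of $\hat\tau$. With probability arbitrarily close to one, $\hat\tau$ takes one of a bounded number of such values. So \eqref{eqn:linear} holds for $\hat\tau$ with remainder $o_P(1)$, locally uniformly in $\tau$, and $m_n$ can be chosen as before.
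\end{remark}

\end{document}
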